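\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
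\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spectral multiplicity of substitution systems]{Pair correlations and spectral multiplicity\\ of substitution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
A primitive substitution defines a uniquely ergodic subshift and, once lengths are assigned to the letters, a tiling flow. Queff\'elec's theory describes the spectral multiplicity of the subshift when the substitution has constant length. In this article, we determine the maximal spectral multiplicity for every primitive aperiodic substitution and every choice of lengths.

The answer is algebraic. The finite linear recurrences satisfied by the pair correlations cut out a space of matrices, and the multiplicity is the least $m$ such that this space is spanned by matrices of rank at most $m$. We deduce that the multiplicity of every such subshift is computable, so that simplicity of the spectrum is decidable. We also obtain a bound in terms of the eigenvalues of the substitution matrix.
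\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Model.}
Let $\zeta$ be a primitive aperiodic substitution on an alphabet of $d$ letters. For a word $w$, we denote by $[w]\in\zz^d$ the row vector counting its letters. The substitution matrix $S$ is defined by $[\zeta(w)]=[w]S$, and $\theta>1$ is its Perron--Frobenius eigenvalue. The two-sided subshift $(X,T)$ generated by $\zeta$ carries a unique invariant probability measure $\mu$.

Given a column vector $\ell\in(0,\infty)^d$, we replace each letter $a$ by an interval of length $\ell_a$. The translation action on the resulting tilings of $\rr$ is the special flow over $(X,T,\mu)$ with roof $x\mapsto \ell_{x_0}$. We denote by
\[
\mm=\mm(\zeta,\ell)
\]
its \emph{maximal spectral multiplicity}, i.e., the least number of cyclic subspaces needed to span its $L^2$ space. The spectrum is \emph{simple} if $\mm=1$. Two choices of lengths stand out. For $\ell=\one=(1,\dots,1)^{\mathsf T}$, the Koopman representation of the flow is induced from that of $T$, so $\mm(\zeta,\one)$ is the multiplicity of the subshift itself. When $S\ell=\theta\ell$, the flow is called self-similar.

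It is classical that $\mm\le d$. For substitutions of constant length, Queff\'elec described the maximal spectral type and related the multiplicity to the rank of a matrix of correlation measures -- see \cite[Chapters 10 and 11]{Que}. A well-known example is the Rudin--Shapiro system, which has multiplicity two \cite{QueRS}. Bartlett \cite{Bar} turned the description of the maximal spectral type into an algorithm. This theory uses that the correlations are indexed by $\zz$ and that the substitution acts on the dual circle by an expanding map.

Both features are lost for general substitutions. The distances between tiles need not form a uniformly discrete set, the substitution need not preserve the ratios of the lengths, and the dynamics depends on these ratios \cite{CS}. The spectral cocycle of Bufetov and Solomyak \cite{BS} and the renormalization of pair correlations of Baake, G\"ahler and Ma\~nibo \cite{BGM} give access to the dimension and the singularity of spectral measures in this setting -- see \cite{BSsurvey} for a survey. As far as we know, no method was available to determine the multiplicity. We solve this problem here.

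\subsection{Assumptions.}
Besides primitivity and aperiodicity, we only make a normalization. Replacing $\zeta$ by a power changes neither the subshift nor the flows. We may thus assume that
\begin{equation}\label{eq:torsion}
\text{the non-zero eigenvalues of $S$ and their moduli generate a torsion-free subgroup of $\cc^*$.}
\end{equation}
A suitable exponent is the number of roots of unity in the field generated by these numbers. The matrix $S$ may be singular, its characteristic polynomial may be reducible, and $\theta$ need not be a Pisot number.

\subsection{The correlation space.}\label{subs:space}
The lengths enter the answer only through the groups
\[
\Lambda=\{v\in\zz^d : vS^n\ell\to0\},\qquad \Gamma=\zz^d/\Lambda .
\]
The group $\Gamma$ is free abelian. For $x\in X$, let $p_k(x)=[x_0\cdots x_{k-1}]$ if $k\ge0$ and $p_k(x)=-[x_k\cdots x_{-1}]$ if $k<0$. The \emph{pair correlations} are the numbers
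\[
\gamma_{ab}(z)=\sum_{k\in\zz}\mu\{x: x_0=a,\ x_k=b,\ p_k(x)\equiv z \bmod \Lambda\},\qquad z\in\Gamma .
\]
Each is a finite sum of word frequencies, hence a computable element of $\qq(\theta)$ -- see \cite[Section 5.4]{Que}. We collect them in a formal series with $d\times d$ matrix coefficients,
\[
\Sigma=\sum_{z\in\Gamma}\gamma(z)\chi^z .
\]
Let $\cP=\overline\qq[\Gamma]$ be the ring of Laurent polynomials in the monomials $\chi^z$, and let $\cK$ be an algebraic closure of its field of fractions.

\begin{definition*}
A \emph{relation} is a matrix $Q\in M_d(\cP)$ such that $\tr(Q\Sigma)=0$. The \emph{correlation space} is
\[
\cR=\{R\in M_d(\cK): \tr(QR)=0\text{ for every relation }Q\}.
\]
The \emph{generating rank} $\grk\cV$ of a linear space of matrices $\cV$ is the least $m\ge1$ such that $\cV$ is spanned by its elements of rank at most $m$.
\end{definition*}

In other words, a relation is a linear recurrence with constant coefficients and finitely many terms satisfied by the $d^2$ functions $\gamma_{ab}$.

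\subsection{Determination of the multiplicity.}
Our main result is that these recurrences determine the multiplicity.

\begin{theorem}\label{thm:main}
For every primitive aperiodic substitution $\zeta$, normalized as in \eqref{eq:torsion}, and every $\ell\in(0,\infty)^d$,
\[
\mm(\zeta,\ell)=\grk\cR .
\]
In particular, the spectrum is simple if and only if $\cR$ is spanned by matrices of rank one.
\end{theorem}

It follows, for instance, that $\mm(\zeta,\ell)$ takes the same value for Lebesgue-almost every $\ell$. Although a relation involves infinitely many correlations, the formula is effective.

\begin{theorem}\label{thm:algo}
There is an algorithm which, given a primitive aperiodic substitution $\zeta$ and a vector $\ell$ of positive algebraic numbers, computes $\mm(\zeta,\ell)$. In particular, it is decidable whether $(X,T,\mu)$, or the self-similar flow, has simple spectrum.
\end{theorem}

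We give no bound on the running time. We also stress that both theorems concern the maximal multiplicity, and not the other values of the multiplicity function.

The structure of $\cR$ further yields a bound that can be read from $S$. Put $\ell_*=\lim_n\theta^{-n}S^n\ell$, which is a positive eigenvector of $S$. We say that two non-zero complex numbers are \emph{resonant} if the ratio of their moduli is a rational power of $\theta$.

\begin{theorem}\label{thm:eigen}
Assume that $\det S\neq0$ and that $\Lambda=\{v\in\zz^d:v\ell_*=0\}$. Then $\mm(\zeta,\ell)$ is at most the largest number of mutually resonant eigenvalues of $S$ other than $\theta$, counted with algebraic multiplicity.
\end{theorem}

The condition on $\Lambda$ always holds for the self-similar flow.

\subsection{Outline of the proof of Theorem \ref{thm:main}.}
The series $\Sigma$ lives on the torus dual to $\Gamma$. Its restrictions to suitable lines are positive matrix measures, and $\mm$ is the largest rank of their densities. These densities satisfy all relations, which leads to $\mm\ge\grk\cR$.

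For the converse, we blow up the matrix measure at a point where its density has rank $\mm$. In the limit, all densities become proportional on a subspace of dimension $\mm$. We call such a subspace \emph{dark}, following Maassen and K\"ummerer \cite{MK}. This step has a counterpart for random products $W_n$ of finite matrices: the rank of the limit of $W_n^*W_n/\tr(W_n^*W_n)$ was identified by Kusuoka \cite[Theorem 2.8]{Kus}, and Benoist, Pellegrini and Szczepanek \cite[Section 3.4]{BPS} showed that it is the maximal dimension of a dark subspace, without assuming invertibility. Here the martingale convergence theorem is replaced by the differentiation of measures.

Two difficulties remain. First, the blow-up produces convolution equations with continuous kernels, whereas $\cR$ is defined by finite recurrences. Proposition \ref{prop:pieces} and Lemma \ref{lem:conv} pass from the former to the latter. Second, the blow-up may take place in a subvariety of the torus on which $\cR$ degenerates. Lemma \ref{lem:small} excludes this, because points of rank at least two have non-atomic blow-ups.

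\subsection{Structure of the paper.}
Section \ref{sec:spectral} expresses $\mm$ as a rank. Section \ref{sec:lower} contains the lower bound. In Section \ref{sec:pieces} we study convolution equations, and in Section \ref{sec:dark} we construct dark subspaces and prove Theorem \ref{thm:main}. Theorems \ref{thm:algo} and \ref{thm:eigen} are proved in Sections \ref{sec:algo} and \ref{sec:eigen}. Section \ref{sec:examples} presents three examples.

\section{Tiling flows, spectral matrices}\label{sec:spectral}

We first fix notation and normalize the lengths. We then introduce the matrix measures attached to $\Sigma$ and relate them to the multiplicity. Versions of this material can be found in \cite{Que,BS,BGM}.

\subsection{Framework}
We write $e(t)=\exp(2\pi\mathrm i t)$ and $\hat\phi(\eta)=\int\phi(t)e(-t\eta)\dd t$. Let
\[
E=\{y\in\rr^d: vy=0\text{ for all }v\in\Lambda\},\qquad \TT=E/(E\cap\zz^d).
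\]
The torus $\TT$ is dual to $\Gamma$, and we view $\cP$ as a ring of functions on $\TT$ through $\chi^z(y)=e(-zy)$. Adjoints of matrices over $\cP$ are taken pointwise. The space $E$ is $S$-invariant and contains $\ell_*$. Since $v\in\Lambda$ if and only if $vS\in\Lambda$, the map $z\mapsto zS$ is an injective endomorphism of $\Gamma$. For a formal series $f$, we denote by $f^S$ the result of replacing each $\chi^z$ by $\chi^{zS}$.

We may assume that $\ell\in E$. Indeed, the class of $S^n\ell$ in $\rr^d/E$ tends to $0$, so $\ell=\ell'+\ell''$ with $\ell'\in E$ and $S^n\ell''\to0$. For large $k$, the vector $S^k\ell'$ is positive. By \cite[Theorem 3.1]{CS}, the flows with lengths $l_1$ and $l_2$ are conjugate whenever $S^{n+k}l_1-S^nl_2\to0$ for some $k$. Hence, after a linear change of time, we can replace $\ell$ by $\theta^{-k}S^k\ell'$. This changes none of $\mm$, $\Lambda$ and $\ell_*$.

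From now on $\ell\in E$, and we put $\ell_n=\theta^{-n}S^n\ell$. These vectors lie in a compact subset of $E\cap(0,\infty)^d$. The following lemma is the only place where \eqref{eq:torsion} is used.

\begin{lemma}\label{lem:sep}
For every finite set $Z\subset\Gamma\setminus\{0\}$, there exist $\delta>0$ and infinitely many $n$ such that $|zS^n\ell|\ge\delta$ for all $z\in Z$.
\end{lemma}
\begin{proof}
For $z\in Z$, the linear recurrence sequence $zS^n\ell$ does not tend to $0$. Hence there are $\varrho\ge1$ and $j\ge0$ such that
\[
zS^n\ell=n^j\varrho^n\Big(\sum_{|\lambda|=\varrho}b_\lambda(\lambda/\varrho)^n+o(1)\Big),
\]
where $\lambda$ runs over eigenvalues of $S$ and the $b_\lambda$ are not all zero. Let $g=(\lambda/|\lambda|)_{\lambda\ne0}$. By \eqref{eq:torsion}, the compact group generated by $g$ is a connected torus. The sum above is the value at $g^n$ of a non-zero trigonometric polynomial on this torus. The product of these polynomials over $z\in Z$ is non-zero, so they are all bounded away from zero on some non-empty open set. The sequence $(g^n)_n$ visits this set infinitely often.
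\end{proof}

\subsection{Spectral matrices}
For a word $w=w_0\cdots w_{N-1}$, define the row vector
\[
r_w=\sum_{k<N}\chi^{[w_0\cdots w_{k-1}]}\,[w_k]\in\cP^d .
\]
Let $M_n\in M_d(\cP)$ be the matrix whose row $a$ is $r_{\zeta^n(a)}$, and let $M=M_1$. Then $r_{\zeta^n(w)}=r_w^{S^n}M_n$ and $M(0)=S$.

For $y\in\TT$ and a positive vector $l\in E$, let $\Sigma_{y,l}$ be the Fourier transform of the tempered measure $\sum_z\gamma(z)e(-zy)\delta_{zl}$. Formally, it is the restriction $\eta\mapsto\Sigma(y+\eta l)$ of $\Sigma$ to a line.

\begin{proposition}\label{prop:basic}
The following properties hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Sigma_{y,l}$ is a measure on $\rr$ with values in the positive semi-definite matrices. Its mass on unit intervals is bounded in terms of $\min_al_a$, and it is vaguely continuous in $(y,l)$.
\item There is $C>0$ such that $\int_I\|M_n(\xi\ell)\|^2\dd\xi\le C\theta^n$ for every $n$ and every unit interval $I$.
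\item For every $n$, we have $\Sigma=\theta^{-n}M_n^*\,\Sigma^{S^n}M_n$.
\item Every atom of $\Sigma_{y,l}$ has rank at most one.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $w$ run over words of $X$ whose lengths tend to infinity. By unique ergodicity, $r_w^*r_w/|w|\to\Sigma$ coefficientwise. In both series, the pairs of letters at a given signed distance $k$ contribute a total mass of at most $1$. Hence the convergence also holds on the line $y+\rr l$ in the sense of tempered distributions, and the limit depends continuously on $(y,l)$ in that sense. The frequencies of $r_w(y+\eta l)$ are separated by $\min_al_a$, so the Plancherel--P\'olya inequality gives $\int_I\|r_w(y+\eta l)\|^2\dd\eta\le C|w|$. This proves (i) and (ii). Property (iii) follows from $r_{\zeta^n(w)}=r_w^{S^n}M_n$ and $|\zeta^n(w)|/|w|\to\theta^n$.

For (iv), changing $y$, we may consider the atom at $0$. Testing against Fej\'er kernels,
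\[
\Sigma_{y,l}(\{0\})=\lim_{L\to\infty}\frac1L\sum_z\gamma(z)e(-zy)\Big(1-\frac{|zl|}L\Big)_+ .
\]
There is $c>0$ such that $p_k(x)l=ck+o(k)$ uniformly in $x$. Define a unitary operator on $L^2(\mu)$ by $Vf(x)=e(-y_{x_0})f(Tx)$, and let $f_a$ be the indicator of $\{x_0=a\}$. The entry $(a,b)$ of the limit is then
\[
\lim_{L\to\infty}\frac1L\sum_k\Big(1-\frac{c|k|}L\Big)_+\langle f_a,V^kf_b\rangle=\frac1c\langle f_a,\pi f_b\rangle,
\]
where $\pi$ is the projector onto the fixed vectors of $V$. By ergodicity, fixed vectors have constant modulus and constant ratios. Hence $\rank\pi\le1$.
\end{proof}

We denote by $\rho_{y,l}$ the density of $\Sigma_{y,l}$ with respect to $\tr\Sigma_{y,l}$. Statements about $\rho_{y,l}$ are understood almost everywhere for this measure.

For a finite family of relations $\bQ=(Q_i)_i$ and $y\in\TT$, put
\begin{align*}
\cR_\bQ&=\{R\in M_d(\cK):\tr(Q_iR)=0\text{ for all }i\},\\
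\cR_\bQ(y)&=\{R\in M_d(\cc):\tr(Q_i(y)R)=0\text{ for all }i\}.
\end{align*}
Restricting the identities $\tr(Q_i\Sigma)=0$ to a line gives
\begin{equation}\label{eq:density}
\rho_{y,l}(\eta)\in\cR_\bQ(y+\eta l).
\end{equation}
Since $\cP$ is Noetherian, the module of relations is finitely generated. If $\bQ$ generates it, then $\cR_\bQ=\cR$.

\subsection{The multiplicity as a rank}

\begin{proposition}\label{prop:rank}
We have $\mm=\max_{k\ge0}\operatorname{ess\,sup}\,\rank\rho_{0,\ell_k}$.
\end{proposition}
\begin{proof}
For a compactly supported $\phi\in L^2(\rr,\cc^d)$ and a tiling $\omega$, let $f_\phi(\omega)=\sum\phi_a(-s)$. The sum runs over the tiles of $\omega$, with $a$ the type and $s$ the left endpoint of the tile. If $(U_t)_t$ is the Koopman group, the definition of $\gamma$ gives
\[
\langle f_\psi,U_tf_\phi\rangle=c\int e(t\xi)\,\hat\psi(\xi)^*\,\Sigma_{0,\ell}(\mathrm d\xi)\,\hat\phi(\xi),
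\]
where $c$ is the number of tiles per unit length. The functions $\hat\phi$ are dense in $L^2(\Sigma_{0,\ell})$. Thus the closed span $\cH_0$ of the $f_\phi$ is invariant and has multiplicity function $\rank\rho_{0,\ell}$.

By recognizability \cite{Mos}, every tiling decomposes uniquely into supertiles $\zeta^k(a)$, and this identifies the flow with the one with lengths $S^k\ell$. The same construction with supertiles gives an invariant subspace $\cH_k$ of maximal multiplicity $\operatorname{ess\,sup}\rank\rho_{0,S^k\ell}$. This number is unchanged when $S^k\ell$ is rescaled to $\ell_k$.

We have $\cH_k\subset\cH_{k+1}$. Moreover, $\cH_k$ contains all square integrable functions of the type and position of the supertile of order $k$ covering the origin. Almost surely these supertiles exhaust $\rr$, so $\bigcup_k\cH_k$ is dense and the proposition follows.
\end{proof}

\section{A lower bound on the multiplicity}\label{sec:lower}

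In this section we prove $\mm\ge\grk\cR$. We state the argument in terms of finite data, since it will be used again in Section \ref{sec:algo}.

\begin{definition}
An \emph{$m$-obstruction} consists of a finite family of relations $\bQ$ and a matrix $Q\in M_d(\cP)$ with the following two properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item In the ring of polynomials over $\cP$ in the entries of a matrix $R$, some power of $\tr(QR)$ lies in the ideal generated by the forms $\tr(Q_iR)$ and the minors of $R$ of order $m+1$.
\item $\tr(Q\Sigma)\ne0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:lower}
Let $m\ge1$. If $\grk\cR>m$, then an $m$-obstruction exists, with $\bQ$ any finite generating family of relations. If an $m$-obstruction exists, then $\mm>m$.
\end{proposition}
\begin{proof}
Assume $\grk\cR>m$. The elements of $\cR$ of rank at most $m$ span a proper subspace. This subspace is stable under the Galois group of $\cK$ over the field of fractions of $\cP$, so it is defined over that field. Hence there is $Q'\in M_d(\cP)$ such that $R\mapsto\tr(Q'R)$ vanishes on it but not on $\cR$. By the Nullstellensatz, and after clearing denominators, $Q=qQ'$ satisfies (i) for some non-zero $q\in\cP$. Since $Q$ does not annihilate $\cR$, it is not a relation, which is (ii).

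Now assume that an $m$-obstruction exists and that $\mm\le m$. By Proposition \ref{prop:rank}, \eqref{eq:density} and (i), we have $\tr\big(Q(\xi\ell_n)\rho_{0,\ell_n}(\xi)\big)=0$ for every $n$. Writing $\tr(Q\Sigma)=\sum_zf(z)\chi^z$ and inverting the Fourier transform, we obtain
\begin{equation}\label{eq:vanish}
\sum_zf(z)\delta_{z\ell_n}=0\qquad\text{for every }n.
\end{equation}
Fix $z_0$ with $f(z_0)\ne0$. As the $\ell_n$ lie in a compact subset of $(0,\infty)^d$, only finitely many $z\in\supp f$ satisfy $z\ell_n=z_0\ell_n$ for some $n$. By Lemma \ref{lem:sep}, there is $n$ for which $z_0$ is the only solution. This contradicts \eqref{eq:vanish}.
\end{proof}

\section{Convolution equations and finite recurrences}\label{sec:pieces}

We now show that $\cR$ is controlled by finite pieces of $\Sigma$, and that convolution equations are inherited by these pieces.

We call $h(z)=z\ell_*$ the \emph{height} of $z\in\Gamma$ and of the monomial $\chi^z$. In this section, a \emph{series} is a formal sum with algebraic coefficients which has finitely many terms in every bounded range of heights. The entries of $\Sigma$ are series. Since $\cP$ is a domain, lowest heights add when a non-zero polynomial multiplies a non-zero series whose heights are bounded below. The same holds for highest heights.

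\subsection{Opening gaps}
The first lemma is the usual F{\o}lner count for group rings of amenable groups -- see e.g.\ \cite{Ele}.

\begin{lemma}\label{lem:gaps}
For every $g>0$ there is $L>0$ with the following property. For any two intervals $I,I'$ of length $g$, there is a non-zero $q\in\cP$ with heights in $[0,L]$ such that $q\Sigma$ has no term with height in $I\cup I'$.
\end{lemma}
\begin{proof}
Write $\Gamma=\zz v\oplus\Gamma'$ with $c=h(v)>0$, and let $B_n$ be the cube of radius $n$ in a basis of $\Gamma'$. Choose $L$ such that $L/c-1>2d^2(g/c+1)$. We look for $q$ supported on the elements of $\zz v+B_n$ with height in $[0,L]$. This gives at least $(L/c-1)|B_n|$ unknowns. Only finitely many terms of $\Sigma$ can contribute to the terms of $q\Sigma$ with height in $I\cup I'$. The latter are thus supported in $\zz v+B_{n+b}$, with $b$ independent of $n$. Their vanishing amounts to at most $2d^2(g/c+1)|B_{n+b}|$ linear equations. Since $|B_{n+b}|/|B_n|\to1$, there is a non-zero solution for large $n$.
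\end{proof}

The second lemma is the uniqueness argument for Pad\'e approximants, applied at both ends.

\begin{lemma}\label{lem:pade}
Let $f$ be a series and $L>0$. Assume that for every $t>0$ there is a non-zero $q_t\in\cP$ with heights in $[0,L]$ such that $q_tf$ has no term with height in $[-t,t]$. Then $q_tf=0$ for every $t>2L$.
\end{lemma}
\begin{proof}
Write $f=f_++f_-$, where $f_+$ collects the terms of non-negative height. For $t>2L$, let $a_t\in\cP$ be the part of $q_tf_+$ with heights in $[0,L)$. The heights of $q_tf_-$ are less than $L$. By assumption, therefore, the heights of $q_tf_+-a_t$ are greater than $t$ and those of $q_tf_-+a_t$ are less than $-t$. For $s>t$, the polynomial
\[
q_sa_t-q_ta_s=q_t(q_sf_+-a_s)-q_s(q_tf_+-a_t)
\]
has all its heights both at most $2L$ and greater than $t$, so it is zero. Hence
\[
q_s(q_tf_\pm\mp a_t)=q_t(q_sf_\pm\mp a_s).
\]
It follows that the heights of $q_tf_+-a_t$ are greater than $s-L$ and those of $q_tf_-+a_t$ are less than $L-s$. Letting $s\to\infty$, both series vanish, and so does their sum $q_tf$.
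\end{proof}

\subsection{Pieces}

\begin{definition}
Let $q\in\cP$ and $t,g>0$ be such that $q\Sigma$ has no term $\chi^z$ with $t<|h(z)|\le t+g$. The matrix $P\in M_d(\cP)$ formed by the terms of $q\Sigma$ with $|h(z)|\le t$ is called a \emph{$g$-piece}.
\end{definition}

\begin{proposition}\label{prop:pieces}
For every $g>0$, the space $\cR$ is contained in the $\cK$-span of the $g$-pieces.
\end{proposition}
\begin{proof}
The annihilator of this span has a basis in $M_d(\cP)$. It is thus enough to consider $Q\in M_d(\cP)$ such that $\tr(QP)=0$ for every $g$-piece $P$, and to prove that $Q$ annihilates $\cR$.

Choose $g'\ge g$ such that the heights of $Q$ lie in $[-g',g']$. By Lemma \ref{lem:gaps}, there is $L$ such that for every $t>0$ we can find a non-zero $q_t$ with heights in $[0,L]$ for which $q_t\Sigma$ has no term with $t<|h(z)|\le t+g'$. Let $P_t$ be the corresponding piece. Then
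\[
q_t\tr(Q\Sigma)=\tr\big(Q(q_t\Sigma-P_t)\big)
\]
has no term with height in $[-t,t]$. By Lemma \ref{lem:pade}, $q_tQ$ is a relation for $t>2L$. Hence $Q$ annihilates $\cR$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $y\in\TT$ and let $\psi\colon\rr\to M_d(\cc)$ be continuous and supported in $[-A,A]$. If the measure $\tr(\hat\psi\,\Sigma_{y,\ell_*})$ vanishes, then
\[
\tr\big(\hat\psi(\eta)P(y+\eta\ell_*)\big)=0
\]
for every $2A$-piece $P$ and every $\eta\in\rr$.
\end{lemma}
\begin{proof}
Associate with a series $f=\sum f(z)\chi^z$ the measure $f_y=\sum f(z)e(-zy)\delta_{h(z)}$. Multiplication by a polynomial becomes convolution, and the assumption reads $\tr(\psi*\Sigma_y)=0$. Let $P$ be defined by $q$ and $t$. Convolving with $q_y$ gives
\[
\tr(\psi*P_y)=-\tr\big(\psi*(q\Sigma-P)_y\big).
\]
The left-hand side is supported in $[-t-A,t+A]$ and the right-hand side vanishes on this interval. Hence both are zero, and we conclude by taking Fourier transforms.
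\end{proof}

\section{Dark subspaces, proof of Theorem \ref{thm:main}}\label{sec:dark}

In this section we prove $\mm\le\grk\cR$. We first construct blow-ups of the spectral matrix. We then show that they can be taken outside any prescribed hypersurface of $\TT$. Finally, we combine them with the results of Section \ref{sec:pieces}.

Replacing $\ell$ by some $\ell_k$ changes none of $\mm$, $\Gamma$ and $\ell_*$. By Proposition \ref{prop:rank}, we may thus assume that $\rho=\rho_{0,\ell}$ has rank $\mm$ on a set of positive measure for $\sigma=\tr\Sigma_{0,\ell}$. We write $I(\xi,r)=[\xi-r,\xi+r]$ and put
\[
A=2+\max_a(\ell_*)_a .
\]

\subsection{Blow-ups}
For $\xi\in\supp\sigma$, let $s_n=\sigma(I(\xi,\theta^{-n}))$ and let $\tau_n$ be the image of $\sigma/s_n$ under $\xi'\mapsto\theta^n(\xi'-\xi)$. Define
\[
y_n=\xi S^n\ell\in\TT,\qquad F_n(\eta)=\theta^{-n}s_n^{-1/2}M_n\big((\xi+\theta^{-n}\eta)\ell\big).
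\]
Proposition \ref{prop:basic}(iii) gives the following equality of measures in the variable $\eta$:
\begin{equation}\label{eq:blow}
\rho(\xi+\theta^{-n}\eta)\,\tau_n=F_n^*\,\Sigma_{y_n,\ell_n}F_n .
\end{equation}
To pass to the limit, we control
\[
J_n(\xi)=\int_\rr\|F_n(\eta)\|^2\frac{\mathrm d\eta}{1+\eta^2}.
\]
By a Lebesgue point we mean a point of $\supp\sigma$ which is a Lebesgue point of $\rho$ with respect to $\sigma$. Almost every point is of this kind.

\begin{lemma}\label{lem:select}
Let $(B_j)_j$ be Borel subsets of a bounded interval $I$ with $\limsup_j\sigma(B_j)>0$, and let $n_j\to\infty$. Then there are a Lebesgue point $\xi$ and an infinite set of indices $j$ along which $\xi\in B_j$ and $J_{n_j}(\xi)$ is bounded.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:basic}(ii), the measures $\kappa_n=\theta^{-n}\|M_n(\xi'\ell)\|^2\dd\xi'$ are uniformly bounded on unit intervals. A change of variables gives
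\[
J_n(\xi)=\frac1{\sigma(I(\xi,\theta^{-n}))}\int\frac{\kappa_n(\mathrm d\xi')}{1+\theta^{2n}(\xi'-\xi)^2}.
\]
Cover $I$ by $O(\theta^n)$ consecutive intervals $c$ of length $\theta^{-n}$. Each of them satisfies $\int_c\sigma(I(\xi,\theta^{-n}))^{-1}\dd\sigma(\xi)\le1$. Hence
\[
\int_IJ_n\dd\sigma\le\int\sum_c\frac{\kappa_n(\mathrm d\xi')}{1+\theta^{2n}\operatorname{dist}(\xi',c)^2}\le C\int\frac{\kappa_n(\mathrm d\xi')}{1+\xi'^2}\le C',
\]
with constants independent of $n$. By Markov's inequality, for $K$ large enough the sets $B_j'=B_j\cap\{J_{n_j}\le K\}$ satisfy $\limsup_j\sigma(B_j')>0$. The points belonging to infinitely many $B'_j$ then form a set of positive measure.
\end{proof}

Let $u$ be the Fourier transform of the indicator of $[0,1]$.

\begin{proposition}\label{prop:blow}
Let $\xi$ be a Lebesgue point and assume that $J_n(\xi)$ is bounded along a subsequence. Along a further subsequence, $y_n$ converges to some $y\in\TT$, $\tau_n$ converges vaguely to a non-zero measure $\tau$, and $F_n$ converges locally uniformly to an entire function $F$. Moreover,
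\begin{equation}\label{eq:limit}
F^*\,\Sigma_{y,\ell_*}F=\rho(\xi)\,\tau,
\end{equation}
and $uF$ is the Fourier transform of an $L^2$ function supported in $[0,A]$. If $\rank\rho(\xi)\ge2$, then $\tau$ has no atom.
\end{proposition}
\begin{proof}
For large $n$, the function $F_n$ is the Fourier transform of a finitely supported measure on $[0,A-1]$. Since $|u(\eta)|^2\le C/(1+\eta^2)$, we have $uF_n=\hat\Phi_n$ with $(\Phi_n)_n$ bounded in $L^2([0,A])$. Passing to a weak limit, $uF_n$ converges locally uniformly on $\cc$. So does $F_n$, by the maximum principle on circles avoiding the zeros of $u$. We may also assume $y_n\to y$.

By Proposition \ref{prop:basic}(i), the right-hand side of \eqref{eq:blow} converges vaguely to $F^*\Sigma_{y,\ell_*}F$. Taking traces, $\tau_n$ converges vaguely to a measure $\tau$, and $\tau([-1,1])\ge1$ because $\tau_n([-1,1])=1$. As $\xi$ is a Lebesgue point, the left-hand side of \eqref{eq:blow} converges to $\rho(\xi)\tau$. The last assertion follows from \eqref{eq:limit} and Proposition \ref{prop:basic}(iv).
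\end{proof}

\subsection{Non-concentration}
In this subsection, $B$ is a bounded Borel set on which $\rank\rho\ge2$.

\begin{lemma}\label{lem:thin}
Let $r_j\to0$ and $t_j\to0$ be positive. Assume that every interval of length $r_j$ meets the Borel set $Z_j$ in a set of diameter at most $t_jr_j$. Then $\sigma(B\cap Z_j)\to0$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ and let
\[
B_j=\{\xi\in B:\sigma(I(\xi,t_jr_j))>\varepsilon\,\sigma(I(\xi,r_j))\}.
\]
Choose $n_j$ with $\theta^{-n_j}\le r_j<\theta^{1-n_j}$. If $\sigma(B_j)\not\to0$, Lemma \ref{lem:select} and Proposition \ref{prop:blow} give a point of $B$ and a subsequence along which $\tau_{n_j}\to\tau$ and $\tau_{n_j}([-\theta t_j,\theta t_j])>\varepsilon$. Then $\tau$ has an atom at $0$, which is impossible. Hence $\sigma(B_j)\to0$.

Cover $B$ by consecutive intervals of length $r_j$. If one of them contains a point $\xi\in (B\cap Z_j)\setminus B_j$, its intersection with $Z_j$ has measure at most $\varepsilon\sigma(I(\xi,r_j))$. Summing over the intervals gives $\limsup_j\sigma(B\cap Z_j)\le C\varepsilon$, with $C$ independent of $\varepsilon$.
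\end{proof}

\begin{lemma}\label{lem:small}
Fix $k\ge1$ and $\delta>0$. Let $f_j(\xi)=\sum_{i=1}^kc_{i,j}e(\omega_{i,j}\xi)$, where $\max_i|c_{i,j}|=1$ and the real frequencies $\omega_{1,j},\dots,\omega_{k,j}$ are $\delta$-separated. If $\varepsilon_j>0$ tends to $0$, then $\sigma(B\cap\{|f_j|\le\varepsilon_j\})\to0$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$ and let $\Omega_j\ge\delta$ be the diameter of the set of frequencies. One of the two extreme frequencies is at distance at least $\Omega_j/2$ from a frequency whose coefficient has modulus $1$. Multiplying $f_j$ by a character, we may assume that this extreme frequency is $0$. Then $g_j=f_j'/(2\pi\mathrm i\Omega_j)$ has $k-1$ terms, and its largest coefficient has modulus in $[1/2,1]$. By induction, $\sigma(B\cap\{|g_j|\le\varepsilon_j^{1/3}\})\to0$.

It remains to treat $Z_j=\{|f_j|\le\varepsilon_j,\ |g_j|>\varepsilon_j^{1/3}\}$. Let $\xi,\xi'\in Z_j$ and $s=\Omega_j|\xi-\xi'|$. Since $|f_j''|\le4\pi^2k\Omega_j^2$, Taylor's formula gives
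\[
2\varepsilon_j\ge2\pi\varepsilon_j^{1/3}s-2\pi^2ks^2 .
\]
If $s\le\varepsilon_j^{1/3}/(2\pi k)$, this implies $s\le\varepsilon_j^{2/3}$. Hence Lemma \ref{lem:thin} applies with $r_j=\varepsilon_j^{1/3}/(2\pi k\Omega_j)$ and $t_j=2\pi k\varepsilon_j^{1/3}$.
\end{proof}

\subsection{Existence of dark subspaces}
We regard matrices as sesquilinear forms.

\begin{definition}
Let $\cV\subset M_d(\cc)$ be a linear space. A subspace $D\subset\cc^d$ is \emph{dark} for $\cV$ if there is a positive semi-definite $H\in\cV$, definite on $D$, such that the restriction to $D$ of every element of $\cV$ is a multiple of the restriction of $H$.
\end{definition}

An element of $\cV$ of rank less than $\dim D$ must vanish on $D$, whereas $H$ does not. Therefore,
\begin{equation}\label{eq:darkrank}
\dim D\le\grk\cV .
\end{equation}
We call a finite family of relations $\bQ$ \emph{sufficient} if $\cR_\bQ$ is contained in the span of the $2A$-pieces. By Proposition \ref{prop:pieces}, generating families are sufficient.

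\begin{proposition}\label{prop:dark}
Assume $\mm\ge2$ and let $\bQ$ be sufficient. For every non-zero trigonometric polynomial $\Delta$ on $\TT$, there is $y'\in\TT$ such that $\Delta(y')\ne0$ and $\cR_\bQ(y')$ has a dark subspace of dimension $\mm$.
\end{proposition}
\begin{proof}
Choose $2A$-pieces $P_1,\dots,P_N$ whose span contains $\cR_\bQ$. Multiplying $\Delta$ by suitable minors, we may assume that
\begin{equation}\label{eq:special}
\cR_\bQ(y')\subset\operatorname{span}\{P_1(y'),\dots,P_N(y')\}\qquad\text{whenever }\Delta(y')\neq0 .
\end{equation}
Let $B$ be a bounded set of positive measure on which $\rank\rho=\mm$.

\smallskip\noindent\textbf{First step.} We choose the blow-up. By Lemma \ref{lem:sep}, for infinitely many $n$ the monomials of $\Delta$ give rise to $\delta$-separated frequencies in $\xi\mapsto\Delta(\xi S^n\ell)$. By Lemma \ref{lem:small}, there is $\varepsilon>0$ such that
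\[
\sigma\{\xi\in B:|\Delta(\xi S^n\ell)|>\varepsilon\}\ge\sigma(B)/2
\]
for infinitely many $n$. Lemma \ref{lem:select} and Proposition \ref{prop:blow} then provide $\xi\in B$, $y$, $F$ and a non-atomic $\tau\ne0$ satisfying \eqref{eq:limit}, with $\Delta(y)\ne0$.

The analytic function $\eta\mapsto u(\eta)\Delta(y+\eta\ell_*)$ is non-zero at $0$, so its zero set is countable and $\tau$-null. By \eqref{eq:limit} and \eqref{eq:density}, we can fix a real $\eta_0$ outside this set such that, with $y'=y+\eta_0\ell_*$, $F_0=F(\eta_0)$ and $H=\rho_{y,\ell_*}(\eta_0)$,
\[
H\ge0,\qquad H\in\cR_\bQ(y'),\qquad F_0^*HF_0\ne0 .
\]

\noindent\textbf{Second step.} We show that $F_0^*RF_0\in\cc\rho(\xi)$ for every $R\in\cR_\bQ(y')$. Let $Y\in M_d(\cc)$ satisfy $\tr(Y\rho(\xi))=0$. On the real line, $(uF)Y(uF)^*=\hat\psi$ for a continuous $\psi$ supported in $[-A,A]$. By \eqref{eq:limit}, $\tr(\hat\psi\,\Sigma_{y,\ell_*})=0$. Lemma \ref{lem:conv} gives $\tr(YF_0^*P_i(y')F_0)=0$ for every $i$. As $Y$ is arbitrary, $F_0^*P_i(y')F_0\in\cc\rho(\xi)$, and the claim follows from \eqref{eq:special}.

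\smallskip
In particular, $F_0^*HF_0$ is a positive multiple of $\rho(\xi)$. Hence the image under $F_0$ of the range of $\rho(\xi)$ is dark for $\cR_\bQ(y')$ and has dimension $\mm$.
\end{proof}

\begin{corollary}\label{cor:upper}
If $\bQ$ is sufficient, then $\mm\le\grk\cR_\bQ$.
\end{corollary}
\begin{proof}
We may assume $\mm\ge2$. Let $m=\grk\cR_\bQ$. The assertion that the annihilator of $(Q_i)_i$ is spanned by matrices of rank at most $m$ is a first-order statement in the entries of the $Q_i$. By quantifier elimination over algebraically closed fields of characteristic zero, it is equivalent to a Boolean combination of polynomial equations in these entries with integer coefficients. The left-hand sides of these equations are elements of $\cP$. Let $\Delta$ be the product of those which are non-zero. Then $\grk\cR_\bQ(y')\le m$ whenever $\Delta(y')\ne0$. Proposition \ref{prop:dark} and \eqref{eq:darkrank} give $\mm\le m$.
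\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:lower} gives $\mm\ge\grk\cR$. Corollary \ref{cor:upper}, applied to a generating family of relations, gives the reverse inequality.
\end{proof}

\section{Certified relations, proof of Theorem \ref{thm:algo}}\label{sec:algo}

The two bounds above involve finite data, except that a relation consists of infinitely many equations. In this section we reduce these to finitely many by renormalization. For power series in one variable satisfying a Mahler equation, linear relations can be computed by \cite{AF}. Here we do not need to compute all relations, but only to certify enough of them.

\begin{lemma}\label{lem:cosets}
If $Q$ is a relation, then $MQM^*=\sum_c\chi^cQ_c^S$, where $c$ runs over representatives of the finite group $\Gamma/\Gamma S$ and each $Q_c$ is a relation.
\end{lemma}
\begin{proof}
The decomposition is obtained by grouping monomials by cosets. By Proposition \ref{prop:basic}(iii),
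\[
0=\theta\tr(Q\Sigma)=\tr(MQM^*\Sigma^S)=\sum_c\chi^c\tr(Q_c\Sigma)^S .
\]
The summands are supported in distinct cosets, so each of them vanishes.
\end{proof}

\begin{definition}
A finite family $(Q_i)_i$ in $M_d(\cP)$ is \emph{certified} if there are an integer $K$ and polynomials $q_{ij}\in\cP$ with heights in $[-K,K]$ such that
\[
MQ_iM^*=\sum_jq_{ij}Q_j^S\quad\text{for all }i,
\]
and no series $\tr(Q_i\Sigma)$ has a term $\chi^z$ with $|h(z)|\le K/(\theta-1)$.
\end{definition}

\begin{proposition}\label{prop:cert}
A certified family consists of relations. Every finite generating family of relations is certified.
\end{proposition}
\begin{proof}
The second assertion follows from Lemma \ref{lem:cosets}. For the first, the series $f_i=\tr(Q_i\Sigma)$ satisfy $\theta f_i=\sum_jq_{ij}f_j^S$. Assume they are not all zero, and choose a monomial $\chi^z$ occurring in one of them with $|h(z)|$ minimal. Then $z=z'S+z''$, where $\chi^{z'}$ occurs in some $f_j$ and $|h(z'')|\le K$. Since $h(z'S)=\theta h(z')$, we get $\theta|h(z)|\le\theta|h(z')|\le|h(z)|+K$. This is excluded by the definition.
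\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
We first pass to a power of $\zeta$ satisfying \eqref{eq:torsion}. The vector $\ell_*$ is computable. So is $\Lambda$: it consists of the integer vectors annihilating the cyclic space of the component of $\ell$ in the generalized eigenspaces with $|\lambda|\ge1$. For any bounded range of heights, we can compute the terms of $\Sigma$ in that range from word frequencies.

Each of the following is therefore witnessed by finitely many algebraic data which can be checked exactly: that a family is certified, that a matrix is a $2A$-piece, that a certified family is sufficient, and that a certified family together with a matrix forms an $m$-obstruction. Moreover, $\grk\cR_\bQ$ is computable by quantifier elimination.

We enumerate all such data. We stop when we have found a certified sufficient family $\bQ$, with $m=\grk\cR_\bQ$, such that either $m=1$ or we have also found an $(m-1)$-obstruction whose family is certified. By Proposition \ref{prop:cert}, Corollary \ref{cor:upper} and Proposition \ref{prop:lower}, we then have $\mm=m$. The procedure terminates because, by Propositions \ref{prop:cert}, \ref{prop:pieces} and \ref{prop:lower}, a generating family of relations provides the required data.
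\end{proof}

\section{Eigenvalues of the substitution matrix, proof of Theorem \ref{thm:eigen}}\label{sec:eigen}

We restrict $\cR$ to the line $\rr\ell_*$, on which the renormalization can be linearized. This shows that $\cR$ is invariant under a one-parameter group, which we use to move a dark subspace into a single resonance class.

The assumption on $\Lambda$ means that $h$ is injective. Hence the line $\rr\ell_*$ is dense in $\TT$, and restriction to it embeds $\cP$ in the ring of entire functions. We write $P(\eta)$ for $P(\eta\ell_*)$, so that $P^S(\eta)=P(\theta\eta)$. We fix a generating family of relations $\bQ$.

Since $M(0)=S$ is invertible, the local theory of Fuchsian $q$-difference systems applies -- see \cite[Section 1.1]{Sau}. It provides an invertible matrix $\Psi$ of meromorphic germs at $0$ and a constant matrix $\mathsf C$ such that
\begin{equation}\label{eq:gauge}
M(\eta)\Psi(\eta)=\Psi(\theta\eta)\,\mathsf C,
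\end{equation}
and the eigenvalues of $\mathsf C$ are those of $S$, with multiplicity, up to integer powers of $\theta$. Equation \eqref{eq:gauge} extends $\Psi$ meromorphically to $\cc$.

Choose a homomorphism $\alpha\colon\cc^*\to\rr$ whose kernel is $\{\lambda:|\lambda|\in\theta^{\qq}\}$. For an invertible operator $U$ on a finite-dimensional space, let $\alpha(U)$ act as $\alpha(\lambda)$ on the generalized eigenspace of $U$ for $\lambda$. It is a polynomial in $U$. We put $N=\alpha(\mathsf C)$. The dimensions of the eigenspaces of $N$ are the sizes of the resonance classes of eigenvalues of $S$.

\begin{lemma}\label{lem:torus}
For real $\eta$ outside a countable set, the space $\cV_\eta=\Psi(\eta)^*\cR_\bQ(\eta\ell_*)\Psi(\eta)$ is invariant under $W\mapsto \mathrm e^{tN^*}W\mathrm e^{tN}$ for every $t\in\rr$. Moreover, some non-zero vector of $\ker N$ is annihilated by all its elements.
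\end{lemma}
\begin{proof}
Let $(R_i)_i$ be a basis of $\cR$ in $M_d(\cP)$. Put $W_i(\eta)=\Psi(\bar\eta)^*R_i(\eta)\Psi(\eta)$, and let $\mathcal W$ be the span of the $W_i$ over the meromorphic germs at $0$. For a relation $Q$, Lemma \ref{lem:cosets} gives
\[
\tr(QM^*R_i^SM)=\sum_c\chi^c\tr(Q_cR_i)^S=0,
\]
so $M^*R_i^SM\in\cR$. By \eqref{eq:gauge}, $\mathcal W$ is then invariant under $(UW)(\eta)=\mathsf C^*W(\theta\eta)\mathsf C$.

Let $U$ act on jets at $0$ of a given order. Its eigenvalues are the numbers $\theta^j\bar\lambda\lambda'$, with $\lambda,\lambda'$ eigenvalues of $\mathsf C$. Since $\alpha(\theta^j\bar\lambda\lambda')=\alpha(\lambda)+\alpha(\lambda')$, we have $\alpha(U)W=N^*W+WN$. Thus, for a holomorphic $W\in\mathcal W$, the germ $N^*W+WN$ agrees to any order with a holomorphic element of $\mathcal W$. As $\mathcal W$ is defined by linear equations with holomorphic coefficients, this germ belongs to $\mathcal W$. Multiplying by powers of $\eta$, the same holds for every $W\in\mathcal W$. By Cramer's rule and analytic continuation, $N^*W_i+W_iN$ is a combination of the $W_j$ with coefficients meromorphic on $\cc$. Outside a countable set, these coefficients are finite and the $W_i(\eta)$ span $\cV_\eta$. The first assertion follows by exponentiation.

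Let $\nu$ be the column vector with entries $1-\chi^{[a]}$. By telescoping, $r_w\nu=1-\chi^{[w]}$. Hence $M\nu=\nu^S$ and $\Sigma\nu=0$. The latter identity is a set of relations, so $v(\eta)=\Psi(\eta)^{-1}\nu(\eta)$ is annihilated by $\cV_\eta$. The former gives $v(\theta\eta)=\mathsf Cv(\eta)$. Thus the non-zero Laurent coefficients of $v$ are eigenvectors of $\mathsf C$ with eigenvalues in $\theta^\zz$, and $Nv=0$. Finally, $v$ is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
We may assume $\mm\ge2$. The set of $y\in\TT$ such that $\cR_\bQ(y)$ has a dark subspace of dimension $\mm$ is semialgebraic. By Proposition \ref{prop:dark}, it is not contained in the zero set of a non-zero trigonometric polynomial, so it has non-empty interior. We can therefore choose $\eta$ as in Lemma \ref{lem:torus}, with $\Psi(\eta)$ invertible, such that $\cV_\eta$ has a dark subspace $D$ of dimension $\mm$.

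Let $\cV^+$ be the span of the positive semi-definite elements of $\cV_\eta$, and let $K$ be their common kernel. By Lemma \ref{lem:torus}, $\cV^+$ is invariant under the one-parameter group, $K$ is $N$-invariant, and $K\cap\ker N\ne\{0\}$. The elements of $\cV^+$ define forms on $\cc^d/K$, and one of them, say $H$, is positive definite. The space $D$ embeds in $\cc^d/K$.

The condition that the restrictions of $\cV^+$ to a subspace span at most a line is closed in the Grassmannian of $\cc^d/K$ and invariant under $\mathrm e^{tN}$. Since $N$ is diagonalizable with real eigenvalues, $\mathrm e^{tN}D$ converges, as $t\to\infty$, to an $N$-invariant subspace $D_\infty$ satisfying this condition. On $D_\infty$, the form $\mathrm e^{N^*}H\mathrm e^{N}$ is proportional to $H$. Evaluating on eigenvectors shows that $N$ has only one eigenvalue on $D_\infty$.

Hence $\mm$ is at most the dimension of an eigenspace of $N$ on $\cc^d/K$. The kernel of $N$ corresponds to the resonance class of $\theta$, and it loses at least one dimension in the quotient. The theorem follows.
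\end{proof}

\section{Examples}\label{sec:examples}

In the examples below, passing to a power to ensure \eqref{eq:torsion} changes neither $\Gamma$ nor $\Sigma$ nor the resonance classes.

\subsection*{Example 1. (Rudin--Shapiro)}
Let $\zeta(a)=ab$ and $\zeta(b)=a\bar b$, extended to $\bar a,\bar b$ so as to commute with the bar involution. Take $\ell=\one$, so that $\Gamma=\zz$. The series $\Sigma$ splits into an even and an odd block. The even block is the correlation series of the periodic word $\cdots abab\cdots$ and is annihilated by $1-\chi^2$. The odd block is a non-zero constant multiple of the identity. Hence $\cR$ is the line spanned by the projector onto the odd vectors. This projector has rank two, and we recover $\mm=2$.

\subsection*{Example 2. (Multiplicity two with irrational expansion)}
Consider six letters $a_i,b_i$, $i\in\zz/3\zz$, and
\[
\zeta(a_i)=a_ib_{i+1}a_i,\qquad\zeta(b_i)=a_i .
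\]
Here $\theta=1+\sqrt2$. For $\ell=\one$, the group $\Gamma=\zz^2$ counts the letters $a$ and $b$ regardless of their indices, and $h$ is injective.

\smallskip\noindent\textbf{(1) Lower bound.}
Let $v$ have entries $e(i/3)$ at $a_i$ and $0$ at $b_i$. The symmetry $i\mapsto i+1$ gives $v^*\Sigma\bar v=0$. The words $\zeta^n(a_i)$ are palindromes, so $\gamma_{a_ia_j}=\gamma_{a_ja_i}$ and $v^*\Sigma v=\bar v^*\Sigma\bar v$. Modulo these two relations, $(v^*Rv)^2$ is the determinant of the form $R$ on the pair $(v,\bar v)$. They thus form a $1$-obstruction with $Q=vv^*$, and $\mm\ge2$.

\smallskip\noindent\textbf{(2) Upper bound.}
The eigenvalues of $S$ other than $\theta$ are $-1/\theta$, the numbers $1\pm e(1/12)$, and the complex conjugates of the latter. Their moduli are $1/\theta$ once, and each of $(2+\sqrt3)^{\pm1/2}$ twice. The units $1+\sqrt2$ and $2+\sqrt3$ are multiplicatively independent, so Theorem \ref{thm:eigen} gives $\mm\le2$. The subshift therefore has multiplicity exactly two, and the bound of Theorem \ref{thm:eigen} is attained.

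\subsection*{Example 3. (A non-Pisot flow with simple spectrum)}
Let $\zeta(a)=abb\bar b$ and $\zeta(b)=a$, extended as in Example 1. The characteristic polynomial of $S$ is $(t^2-t-3)(t^2-t-1)$. Its roots are
\[
\theta=\frac{1+\sqrt{13}}2,\qquad\theta'=\frac{1-\sqrt{13}}2,\qquad\varphi=\frac{1+\sqrt5}2,\qquad-\frac1\varphi .
\]
Since $|\theta'|>1$, the number $\theta$ is not Pisot. The algebraic integers $\theta$ and $\theta'$ are coprime non-units and $\varphi$ is a unit of infinite order. Hence $\theta$, $|\theta'|$ and $\varphi$ are multiplicatively independent, and no two of $\theta'$, $\varphi$ and $-1/\varphi$ are resonant. By Theorem \ref{thm:eigen}, the self-similar flow has simple spectrum.

\begin{thebibliography}{BGM19}

\bibitem[AF18]{AF} B. Adamczewski and C. Faverjon, \emph{M\'ethode de Mahler, transcendance et relations lin\'eaires: aspects effectifs}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018).

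\bibitem[Bar18]{Bar} A. Bartlett, \emph{Spectral theory of $\zz^d$ substitutions}, Ergodic Theory Dynam. Systems \textbf{38} (2018). arXiv:1410.8106.

\bibitem[BGM19]{BGM} M. Baake, F. G\"ahler and N. Ma\~nibo, \emph{Renormalisation of pair correlation measures for primitive inflation rules and absence of absolutely continuous diffraction}, Comm. Math. Phys. \textbf{370} (2019). arXiv:1805.09650.

\bibitem[BPS24]{BPS} T. Benoist, C. Pellegrini and A. Szczepanek, \emph{Dark subspaces and invariant measures of quantum trajectories}, arXiv preprint (2024).

\bibitem[BS20]{BS} A. I. Bufetov and B. Solomyak, \emph{A spectral cocycle for substitution systems and translation flows}, J. Anal. Math. \textbf{141} (2020).

\bibitem[BS21]{BSsurvey} A. I. Bufetov and B. Solomyak, \emph{Self-similarity and spectral theory: on the spectrum of substitutions}, arXiv:2111.01109.

\bibitem[CS03]{CS} A. Clark and L. Sadun, \emph{When size matters: subshifts and their related tiling spaces}, Ergodic Theory Dynam. Systems \textbf{23} (2003). arXiv:math/0201152.

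\bibitem[Ele03]{Ele} G. Elek, \emph{On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc. \textbf{35} (2003).

\bibitem[Kus89]{Kus} S. Kusuoka, \emph{Dirichlet forms on fractals and products of random matrices}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989).

\bibitem[MK06]{MK} H. Maassen and B. K\"ummerer, \emph{Purification of quantum trajectories}, in Dynamics \& Stochastics, IMS Lecture Notes Monogr. Ser. \textbf{48} (2006).

\bibitem[Mos96]{Mos} B. Moss\'e, \emph{Reconnaissabilit\'e des substitutions et complexit\'e des suites automatiques}, Bull. Soc. Math. France \textbf{124} (1996).

\bibitem[Que87]{QueRS} M. Queff\'elec, \emph{Une nouvelle propri\'et\'e des suites de Rudin--Shapiro}, Ann. Inst. Fourier \textbf{37} (1987), 115--138.

\bibitem[Que10]{Que} M. Queff\'elec, \emph{Substitution Dynamical Systems -- Spectral Analysis}, 2nd ed., Lecture Notes in Math. \textbf{1294}, Springer, 2010.

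\bibitem[Sau00]{Sau} J. Sauloy, \emph{Syst\`emes aux $q$-diff\'erences singuliers r\'eguliers: classification, matrice de connexion et monodromie}, Ann. Inst. Fourier \textbf{50} (2000), 1021--1071.

\end{thebibliography}
\end{document}
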